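\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\ups}{\upsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Non-vanishing of symmetric square $L$-functions]{A short proof of non-vanishing of symmetric square $L$-functions in the weight aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Balkanova and Frolenkov for the twisted second moment of symmetric square $L$-functions averaged over the weight, and of their non-vanishing theorem. The argument also yields a smaller error term, which raises the harmonic proportion of non-zero central values from $76.69\%$ to $78.4\%$.
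\end{abstract}

\keywords{Symmetric square $L$-functions; non-vanishing; Gauss sums; large sieve}
\subjclass[2010]{Primary: 11F67, 11L05, 11N35}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Write $H_{2k}$ for the set of cuspidal Hecke eigenforms
\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{k-1/2}e(nz),\qquad e(x)=\exp(2\pi ix),\qquad \lambda_f(1)=1,
\]
of weight $2k$ for the full modular group, and let $L(\sym^2f,s)$ be the analytic continuation of $\zeta(2s)\sum_{n\ge1}\lambda_f(n^2)n^{-s}$. Fix a non-negative function $h\in C_0^\infty(0,\infty)$, not identically zero. We study the twisted moments
\begin{equation}\label{mom def}
M_j(r,K):=\sum_k h\left(\frac kK\right)\sum_{f\in H_{2k}}^h\lambda_f(r^2)L^j(\sym^2f,1/2),
\end{equation}
in which $f$ is counted with the harmonic weight $\Gamma(2k-1)/((4\pi)^{2k-1}\langle f,f\rangle)$.

Khan \cite[Theorem 3.1]{Khan} evaluated $M_2(r,K)$ for $r\le K^{1-\epsilon}$. Balkanova and Frolenkov \cite{BF} recently reached $r\le K^{5/4-\epsilon}$ and deduced the case $a<5/8$ of the next theorem. Our aim is to prove their results in a simpler way, and the proof turns out to give slightly more.

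\begin{thm}\label{thm:nonvanishing}
Let $0<a<2/3$. If $K$ is sufficiently large, then
\begin{equation}\label{nonvan}
\sum_kh\left(\frac kK\right)\sum^h_{\substack{f\in H_{2k}\\ L(\sym^2f,1/2)\neq0}}1\ge
\left(1-\frac1{(1+a)^3}\right)\sum_kh\left(\frac kK\right)\sum^h_{f\in H_{2k}}1.
\end{equation}
\end{thm}

The ranges $a<1/2$ of \cite{Khan} and $a<5/8$ of \cite{BF} correspond to the proportions $19/27=0.7037\dots$ and $1685/2197=0.7669\dots$, while $a<2/3$ corresponds to $98/125=0.784$. On the Generalized Riemann Hypothesis, Iwaniec, Luo and Sarnak \cite{ILS} reach $8/9$.

To state the formula for the second moment, write each divisor $d$ of $r^2$ as $d=d_1d_2^2$ with $d_1$ square-free, and put
\begin{equation}\label{DR def}
D:=d_1d_2,\qquad R:=\frac r{d_2},\qquad \eta_r(z_1,z_2):=\sum_{d|r^2}\frac1{D^{1/2+z_1}R^{1/2+z_2}}.
\end{equation}
Let $\kappa:=k-1/2$, also when $k$ is a real variable, and
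\begin{gather}
G(z):=\pi^{-3z/2}\,\frac{\Gamma(3/4+z/2)}{\Gamma(3/4)}\,\frac{\zeta(1+2z)}z,\label{G def}\\
F_r(z_1,z_2):=4G(z_1)G(z_2)\zeta(1+z_1+z_2)\eta_r(z_1,z_2),\label{F def}\\
\MT(r,K):=\int_0^\infty h\left(\frac kK\right)\res_{z_1=0}\,\res_{z_2=0}F_r(z_1,z_2)\kappa^{z_1+z_2}\,dk.\label{MT def}
\end{gather}

\begin{thm}\label{thm:2mom}
Uniformly for $1\le r\le K^2$,
\begin{equation}\label{2mom AF}
M_2(r,K)=\MT(r,K)+O\left(K^\epsilon\min\left(\frac rK,\frac{r^2}{K^2}\right)+K^{-1/2+\epsilon}\right).
\end{equation}
Moreover, there are fixed polynomials $P_j$ of degree at most $j$ such that
\begin{multline}\label{MT explicit}
\MT(r,K)=\sum_{d|r^2}\frac K{\sqrt{rd_1}}\int_0^\infty h(x)\biggl(\frac12\log\frac{xK}R\log^2\frac{xK}D-\frac16\log^3\frac{xK}D\\
+\log\frac{xK}R\,P_1\Bigl(\log\frac{xK}D\Bigr)+P_2\Bigl(\log\frac{xK}D\Bigr)\biggr)dx+O\left(\frac{K^\epsilon}{\sqrt r}\right).
\end{multline}
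\end{thm}

Both error terms are $O(K^\epsilon((r/K)^{3/2}+r^{-1/2}))$, so this statement contains \cite[Theorem 1.2]{BF}. They stay below $K/\sqrt r$ up to $r=K^{4/3-\epsilon}$.

The proof in \cite{BF}, adapted to Maass forms in \cite{BFMaass}, starts from an exact formula for the first moment in terms of Zagier's $L$-series and hypergeometric functions. It then uses uniform asymptotic expansions of these functions, three Voronoi formulas coming from Eisenstein series of half-integral weight, bounds for the corresponding Kloosterman sums, and Heath-Brown's quadratic large sieve. Its longest part is the evaluation of an off-diagonal main term which appears when $r>K$. This takes identities for ${}_3F_2$, a prime-by-prime study of a double Dirichlet series, and an induction on the exponents in $r$.

None of these steps is needed here. We return to Khan's starting point, with an approximate functional equation for each of the two $L$-values, and apply the Poisson formula in both summation variables $m,n$. Let $u,v$ be the dual variables. The argument rests on two observations.

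First, the off-diagonal main term does not have to be computed. It comes from the frequencies with $u=0$, whereas those with $v=0$ are as easy to evaluate as in the first moment. The two look different only because the twist has been attached to $m$ by the Hecke relation. Once the Hecke divisors are summed, the Kloosterman sums combine into a sum that is symmetric in $m$ and $n$, and so the two contributions are equal. The resulting contour integrals add up to a residue, as they do in \cite{BF} and earlier in \cite{KMV,Sound}.

Second, for $uv\ne0$ a single application of the reciprocity law for Gauss sums expands the complete exponential sum into additive characters of its modulus $c$ (Lemma \ref{lem:recip}). This identity has no parity or coprimality conditions. Poisson summation in $c$ then separates $u$ from $v$, and the classical large sieve gives cancellation in both. The improvement over \cite{BF} arises because the sum corresponding to $v$ is estimated trivially there.

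The plan of applying the Poisson formula in $m$, $n$ and $c$ and finishing with a large sieve is due to Khan and Young \cite{KhY}, who built on Iwaniec and Michel \cite{IM}. They bound the untwisted moment for Maass forms, and carry out the last two steps by means of multiple Dirichlet series and the quadratic large sieve. Lemmas \ref{lem:recip} and \ref{lem:sieve} are elementary substitutes which are uniform in the twist.

Section \ref{sec:notation} lists the classical results that we quote, and Section \ref{sec:sums} contains the three lemmas on exponential sums. The trace formula is averaged over the weight in Section \ref{sec:1mom}, where we also evaluate the first moment. In Section \ref{sec:2mom} the second moment is split into two parts, which are treated in Sections \ref{sec:Sigma0} and \ref{sec:Sigma1}. The theorems are deduced in Sections \ref{sec:proof2} and \ref{sec:proof1}; the latter includes the whole mollifier computation.

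%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{sec:notation}

Throughout, $K$ is large and $r\le K^2$. The positive constants $\epsilon$ and $A$ are arbitrarily small and arbitrarily large, respectively, and may change from line to line. Implied constants may depend on $h$, on fixed exponents and on orders of differentiation. A star restricts a sum to reduced residue classes, $\bar a$ is the inverse of $a$, $\tau$ is the divisor function, and $\mathfrak c_q(n)=\sum^*_{a\Mod q}e(an/q)$ is the Ramanujan sum. An \emph{Euler derivative} of a function of positive variables $x_i$ is the result of applying finitely many operators $x_i\,\partial/\partial x_i$ to it, possibly none.

By Shimura \cite{Shim}, the function
\begin{equation}\label{FE}
\pi^{-3s/2}2^{-s}\Gamma\left(\frac{s+1}2\right)\Gamma(s+2k-1)L(\sym^2f,s)
\end{equation}
is entire and invariant under $s\mapsto1-s$. We use the following standard facts, which can be found in \cite{IK}: the Hecke relation
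\begin{equation}\label{Hecke}
\lambda_f(m^2)\lambda_f(r^2)=\sum_{d|(m^2,r^2)}\lambda_f\bigl((mr/d)^2\bigr),
\end{equation}
Deligne's bound $|\lambda_f(n)|\le\tau(n)$, Weil's bound $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$, the Petersson formula
\begin{equation}\label{Petersson}
\sum^h_{f\in H_{2k}}\lambda_f(m)\lambda_f(n)=\mathbf 1_{m=n}+2\pi(-1)^k\sum_{c\ge1}\frac{S(m,n;c)}cJ_{2k-1}\left(\frac{4\pi\sqrt{mn}}c\right),
\end{equation}
and the large sieve inequality
\begin{equation}\label{LS}
\sum_{|w|\le X}\Bigl|\sum_{q\le Q}\ \sumst_{a\Mod q}\beta_{a,q}\,e\Bigl(\frac{aw}q\Bigr)\Bigr|^2\ll(X+Q^2)\sum_{q\le Q}\ \sumst_{a\Mod q}|\beta_{a,q}|^2.
\end{equation}
Finally, the reciprocity law for Gauss sums \cite[Theorem 1.2.2]{BEW} states that for integers $q,C\ge1$ and $b$,
\begin{equation}\label{Gauss}
\frac1C\sum_{x\Mod C}e\left(\frac{qx^2+bx}C\right)=\frac{e(1/8)}{\sqrt{2qC}}\sum_{l\Mod{2q}}e\left(-\frac{(Cl+b)^2}{4qC}\right).
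\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadratic exponential sums}\label{sec:sums}

Kloosterman sums will occur in the combination
\begin{equation}\label{T def}
T(l,n;c):=S(l^2,n^2;c)\,e\left(\frac{2ln}c\right)=\sumst_{j\Mod c}e\left(\frac{j(l+\bar jn)^2}c\right).
\end{equation}
The first lemma is a known form of the Selberg--Kuznetsov identity. The sum in its proof goes back to Heath-Brown and to Bykovsky, Kuznetsov and Vinogradov; see \cite[Section 3]{Xi}.

\begin{lem}\label{lem:sym}
The function
\[
T_r(m,n;c):=\sum_{d|(m^2,r^2,c)}d\,T\left(\frac{mr}d,n;\frac cd\right)
\]
is symmetric in $m$ and $n$, and has period $c$ in each of them.
\end{lem}
\begin{proof}
It suffices to show that
\[
T_r(m,n;c)=\sum_{\substack{x,y\Mod c\\ xy\equiv r^2\Mod c}}e\left(\frac{xm^2+2rmn+yn^2}c\right).
\]
Consider the terms with $(y,c)=d$. For these, $y=dy_1$ with $y_1$ invertible modulo $c/d$, $d\mid r^2$, and $x\equiv\bar y_1r^2/d\Mod{c/d}$. The sum over the $d$ values of $x$ vanishes unless $d\mid m^2$, and in that case the terms add up to $d\,T(mr/d,n;c/d)$.
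\end{proof}

Next, for an integer $R\ge1$, consider the Fourier transform
\[
\widehat T_R(u,v;c):=\frac1{c^2}\sum_{m,n\Mod c}T(Rm,n;c)\,e\left(\frac{um+vn}c\right).
\]
For rational $\alpha$, let $\gamma_v(\alpha)$ be the mean value of the periodic function $e(\alpha(x^2+vx))$ of $x\in\mathbb Z$. Substituting $n=j(x-Rm)$ in \eqref{T def} and summing over $m$, we get
\begin{equation}\label{That eq1}
\widehat T_R(u,v;c)=\sumst_{\substack{j\Mod c\\ jRv\equiv u\Mod c}}\gamma_v\left(\frac jc\right).
\end{equation}
Since $\gamma_{-v}=\gamma_v$, a change of sign of $u$ or of $v$ replaces $\widehat T_R$ by its complex conjugate.

To describe the dependence on $c$, define
\begin{equation}\label{ups def}
\ups_g(w,v):=\frac1g\sum_{\substack{b\Mod{2g}\\ b^2\equiv w\Mod4}}\mathfrak c_g\left(\frac{b^2-w}4\right)e\left(\frac{vb}{2g}\right).
\end{equation}
This function has period $4g$ in $w$ and is bounded by $g$. Insert the formula $\mathfrak c_g(n)=\sum_{d|g}\mu(d)(g/d)\mathbf 1_{(g/d)|n}$. The condition $b^2\equiv w\Mod{4g/d}$ depends only on $b$ modulo $2g/d$, and hence
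\begin{equation}\label{ups eq1}
\ups_g(w,v)=\sum_{d|(g,v)}\mu(d)\sum_{\substack{b\Mod{2g/d}\\ b^2\equiv w\Mod{4g/d}}}e\left(\frac{vb}{2g}\right).
\end{equation}
In particular, if $\rho_q(w)$ counts the $b\Mod{2q}$ with $b^2\equiv w\Mod{4q}$, then
\begin{equation}\label{ups eq2}
\ups_q(w,0)=\sum_{d|q}\mu(d)\rho_{q/d}(w).
\end{equation}
These are the coefficients that underlie Zagier's $L$-series \cite{Zag}, and \eqref{ups eq1} is akin to Kohnen's identity \cite[Proposition 5]{Koh}. The next lemma does the work that the Voronoi formula does in \cite{BF}.

\begin{lem}\label{lem:recip}
For all positive integers $u,v,R,c$,
\begin{equation}\label{recip}
\widehat T_R(u,v;c)=\frac{e\bigl(\frac18-\frac{uv}{4Rc}\bigr)}{\sqrt{2c}}\sum_{\substack{\delta q=u\\ \delta g=Rv}}\frac1{\sqrt{qg}}\sum_{w\Mod{4qg}}\ups_q(w,0)\ups_g(w,v)\,e\left(-\frac{cw}{4qg}\right),
\end{equation}
where $\delta,q,g$ run over positive integers.
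\end{lem}
\begin{proof}
In \eqref{That eq1} write $jRv-u=lc$, put $\delta=(l,Rv)$, and let $l=\delta a$, $Rv=\delta g$, $u=\delta q$. Then $jg-ac=q$. Thus the solutions $j\Mod c$ of the congruence correspond to the pairs consisting of a divisor $\delta$ of $(u,Rv)$ and a reduced class $a\Mod g$ with $g\mid ac+q$. Every common divisor of $j$ and $c$ divides $q$. Removing the condition $(j,c)=1$ by M\"obius inversion, we obtain
\begin{equation}\label{That to B}
\widehat T_R(u,v;c)=\sum_{\substack{\delta q=u\\ \delta g=Rv}}\ \sum_{d|(q,c)}\mu(d)B_g\left(\frac qd,\frac cd\right),
\end{equation}
where
\[
B_g(q,c):=\sumst_{\substack{a\Mod g\\ g|ac+q}}\gamma_v\left(\frac ag+\frac q{gc}\right).
\]
Expand
\[
e\left(\frac{a(x^2+vx)}g\right)=\sum_{y\Mod g}\theta_a(y)e\left(-\frac{xy}g\right),
\]
\[
\theta_a(y)=\frac1g\sum_{x\Mod g}e\left(\frac{\bar a(x^2+xy)+vx}g\right),
\]
where we have replaced $x$ by $\bar ax$ in the Fourier coefficient. Apply \eqref{Gauss} with $C=gc$ and $b=qv-cy$. Since $Cl+b=qv-c(y-gl)$, the variables $y$ and $l$ merge, and
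\[
\gamma_v\left(\frac ag+\frac q{gc}\right)=\frac{e(1/8)}{\sqrt{2qgc}}\sum_{y\Mod{2qg}}\theta_a(y)\,e\left(-\frac{cy^2}{4qg}+\frac{vy}{2g}-\frac{qv^2}{4gc}\right).
\]
Detect the condition $g\mid ac+q$ by $g^{-1}\sum_{z\Mod g}e(z(c+\bar aq)/g)$, and put $w=y^2-4qz$. The phases linear in $c$ combine into $e(-cw/(4qg))$. The sum over $a$ is
\begin{multline*}
e\left(\frac{vy}{2g}\right)\sumst_{a\Mod g}\theta_a(y)e\left(\frac{\bar aqz}g\right)\\
=\frac1g\sum_{x\Mod g}\mathfrak c_g(x^2+xy+qz)\,e\left(\frac{v(2x+y)}{2g}\right)=\ups_g(w,v),
\end{multline*}
as one sees on taking $b=2x+y$ in \eqref{ups def}. Each class $w\Mod{4qg}$ arises from exactly $g\rho_q(w)$ pairs $y\Mod{2qg}$, $z\Mod g$. Therefore
\begin{equation}\label{B eq}
B_g(q,c)=\frac{e\bigl(\frac18-\frac{qv^2}{4gc}\bigr)}{\sqrt{2qgc}}\sum_{w\Mod{4qg}}\rho_q(w)\ups_g(w,v)\,e\left(-\frac{cw}{4qg}\right).
\end{equation}
Now let $d\mid q$, and replace $\rho_q$ by $\rho_{q/d}$ on the right of \eqref{B eq}. The product $\rho_{q/d}(w)\ups_g(w,v)$ has period $4qg/d$. So the new expression vanishes if $d\nmid c$, and by \eqref{B eq} it equals $B_g(q/d,c/d)$ if $d\mid c$. The lemma follows from \eqref{That to B}, \eqref{ups eq2} and $qv^2/g=uv/R$.
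\end{proof}

\begin{lem}\label{lem:sieve}
Let $g\ge1$ and $v\ge0$ be coprime integers (so $g=1$, $v=0$ is allowed). For $N\ge1$ and any complex numbers $\beta_n$,
\begin{equation}\label{sieve}
\sum_{|w|\le N^2}\Bigl|\sum_{n\le N}\beta_n\ups_{gn}(w,vn)\Bigr|^2\ll(gN)^\epsilon N^2\sum_{n\le N}|\beta_n|^2.
\end{equation}
\end{lem}
\begin{proof}
We first show that for arbitrary $g$, $v$, $w$,
\begin{equation}\label{ups est}
|\ups_g(w,v)|\le\tau(g)^2\max\{t:\ t\mid(g,v),\ t^2\mid w\}.
\end{equation}
In the inner sum of \eqref{ups eq1}, put $m=g/d$ and fix a solution $b_0$, if there is one. The solutions are $b_0+2y$ with $y(y+b_0)\equiv0\Mod m$. Let $t$ be the largest integer with $t\mid b_0$ and $t^2\mid m$; then $t^2\mid w$. If $p^\nu\|m$ and $p^i\|t$, the congruence modulo $p^\nu$ says that $y\equiv0$ or $y\equiv-b_0$ modulo $p^{\nu-i}$. Hence $y$ runs over at most $\tau(m)$ full classes modulo $m/t$. The sum of $e((v/d)y/m)$ over such a class has absolute value $t$ if $t\mid v/d$, and vanishes otherwise. This proves \eqref{ups est}.

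In \eqref{sieve} write $n=n_0q$, where $n_0\mid(2g)^\infty$ and $(q,2g)=1$. There are $O((gN)^\epsilon)$ values of $n_0$, so by Cauchy's inequality we may fix one of them. The Chinese remainder theorem, applied to \eqref{ups def}, gives $\ups_{gn}(w,vn)=\ups_{gn_0}(w,vn_0)\xi_q(w)$ with
\[
\xi_q(w):=\frac1q\sum_{b\Mod q}\mathfrak c_q(b^2-w)=\sumst_{a\Mod q}\gamma_0\left(\frac aq\right)e\left(-\frac{aw}q\right).
\]
Here $|\gamma_0(a/q)|^2=1/q$ because $q$ is odd, and $\xi_q(t^2w)=\xi_q(w)$ for $(t,q)=1$. Since $(gn_0,vn_0)=n_0$, it follows from \eqref{ups est} and \eqref{LS} that the contribution of $n_0$ is, up to a factor $(gN)^\epsilon$, at most
\[
\sum_{t|n_0}t^2\sum_{|w|\le N^2/t^2}\Bigl|\sum_{\substack{q\le N/n_0\\ (q,2g)=1}}\beta_{n_0q}\xi_q(w)\Bigr|^2
\ll\sum_{t|n_0}t^2\left(\frac{N^2}{t^2}+\frac{N^2}{n_0^2}\right)\sum_{n\le N}|\beta_n|^2.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
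\section{The first moment}\label{sec:1mom}

The poles of the Gamma factor in \eqref{G def} are cancelled by trivial zeros of $\zeta(1+2z)$. So the only pole of $G$ is at $z=0$, where $G(z)\sim1/(2z^2)$, and $G$ decays exponentially in vertical strips. Let
\begin{equation}\label{V def}
V(y):=\frac1{2\pi i}\int_{(1)}G(z)y^{-z}dz,\qquad A_f:=2\sum_{n\ge1}\frac{\lambda_f(n^2)}{\sqrt n}V\left(\frac n\kappa\right).
\end{equation}
The function $V$ is real, and its Euler derivatives are $O(y^{-\alpha})$ for every $\alpha>0$.

\begin{lem}\label{lem:AFE}
For $f\in H_{2k}$ we have $L(\sym^2f,1/2)=A_f+O(k^{-3/2+\epsilon})$.
\end{lem}
\begin{proof}
Multiply \eqref{FE} at $s=1/2+z$ by the odd function $(1-z^2/(4\kappa))/z$. Cauchy's theorem and the functional equation give
\[
L(\sym^2f,1/2)=\frac2{2\pi i}\int_{(1/2+\epsilon)}G(z)\left[\frac{\Gamma(2\kappa+\frac12+z)}{2^z\Gamma(2\kappa+\frac12)}\left(1-\frac{z^2}{4\kappa}\right)\right]\sum_{n\ge1}\frac{\lambda_f(n^2)}{n^{1/2+z}}\,dz.
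\]
For $|z|\le\sqrt\kappa$, Stirling's formula shows that the first factor in the square brackets is $\kappa^z\exp(z^2/(4\kappa)+O(|z|^3/\kappa^2))$. On the whole line this factor is $O(|\kappa^z|)$, since $|\Gamma(s)|\le\Gamma(\Re s)$. Hence the bracket equals $\kappa^z(1+O(|z|^4/\kappa^2))$ on the whole line. The series over $n$ is bounded, and the lemma follows.
\end{proof}

The average of Bessel functions in the next proof is that of \cite[Lemma 5.8]{Iw} and \cite[Corollary 8.2]{ILS}, with a sharper error term for large arguments.

\begin{lem}\label{lem:trace}
Let $H(k)$ be a smooth real function, supported where $k\asymp K$, with $H^{(j)}\ll K^{-j}$ for all $j\ge0$. For $l,n\ge1$,
\begin{multline}\label{trace}
\sum_kH(k)\sum^h_{f\in H_{2k}}\lambda_f(l^2)\lambda_f(n^2)=\mathbf 1_{l=n}\int H(k)\,dk\\
+\Re\,\frac{1+i}{\sqrt{ln}}\sum_{c\ge1}\frac{T(l,n;c)}{\sqrt c}\int H(k)\exp\left(\frac{i\kappa^2c}{2\pi ln}\right)dk+O\left(\frac{(ln)^{1/2+\epsilon}}{K^3}\right).
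\end{multline}
The last integral is $O(K(1+K^2c/(ln))^{-A})$.
\end{lem}
\begin{proof}
Let $\widehat H(\theta)=\int H(k)\cos(2\kappa\theta)dk$, so that $\widehat H^{(j)}(\theta)\ll K^{1+j}(1+K|\theta|)^{-A}$. Fourier inversion and the classical expansion
\[
\sin(x\cos\theta)=2\sum_{k\ge1}(-1)^{k-1}J_{2k-1}(x)\cos(2\kappa\theta)
\]
give, for $x>0$,
\[
2\pi\sum_k(-1)^kH(k)J_{2k-1}(x)=-4\int_0^\infty\widehat H(\theta)\sin(x\cos\theta)\,d\theta.
\]
If $\cos\theta$ is replaced by $1-\theta^2/2$, then by Fresnel's integral the right-hand side becomes
\[
\sqrt{\frac{8\pi}x}\int H(k)\cos\left(x+\frac{2\kappa^2}x+\frac\pi4\right)dk.
\]
The error in this replacement is $\ll x\int_0^\infty|\widehat H(\theta)|\theta^4d\theta\ll xK^{-4}$. It is also $O(K^{-2})$. Indeed, the range $\theta>1$ contributes $O(K^{-A})$. In the remaining range the substitution $\theta=2\arcsin(t/2)$ turns $\cos\theta$ into $1-t^2/2$, and
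\[
\widehat H(\theta(t))\theta'(t)-\widehat H(t)\ll(K^2t^3+Kt^2)(1+Kt)^{-A},
\]
which has integral $O(K^{-2})$. Thus the error is $O(K^{-2}(x/K^2)^{1/2+\epsilon})$.

We now take $x=4\pi ln/c$ in \eqref{Petersson}, sum the errors over $c$ by Weil's bound, and use $\sum_kH(k)=\int H(k)dk+O(K^{-A})$. This proves \eqref{trace}. The final assertion follows by integration by parts.
\end{proof}

Taking $l=n=1$, we find the total mass of the family:
\begin{equation}\label{mass}
\sum_kh\left(\frac kK\right)\sum^h_{f\in H_{2k}}1=\Hc+O(1),\qquad\Hc:=K\int_0^\infty h(x)dx.
\end{equation}
We also recover the case of \cite[Theorem 2.1]{Khan} that we need.

\begin{lem}\label{lem:1mom}
For $l\le K^{2/3}$,
\[
M_1(l,K)=\frac2{\sqrt l}\int h\left(\frac kK\right)\res_{z=0}G(z)\left(\frac\kappa l\right)^zdk+O(\sqrt l).
\]
\end{lem}
\begin{proof}
Use Lemma \ref{lem:AFE}, and then Lemma \ref{lem:trace} with $H(k)=h(k/K)V(n/\kappa)$, which satisfies $H^{(j)}\ll K^{-j}(K/n)^\alpha$ for every $\alpha>0$. The error terms contribute $O(1)$. So do the sums over $c$, since $K^2c/(ln)\ge cK^{1/4}$ unless $n>K^{13/12}$. On the diagonal we use $V(y)=\res_{z=0}G(z)y^{-z}+O(y)$.
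\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The second moment}\label{sec:2mom}

Let $\Ac(r,K)$ be the moment $M_2(r,K)$ with $L(\sym^2f,1/2)$ replaced by $A_f$. By Lemma \ref{lem:AFE}, \eqref{mass} and $2|A_f|\le1+A_f^2$,
\begin{equation}\label{M2 to A}
M_2(r,K)=\Ac(r,K)+O\bigl(K^{-3/2+\epsilon}(K+\Ac(1,K))\bigr).
\end{equation}
Write $A_f^2$ as a double sum over $m,n$ and use \eqref{Hecke}. Then apply Lemma \ref{lem:trace} with $l=mr/d$ and $H(k)=h(k/K)V(m/\kappa)V(n/\kappa)$. The error terms add up to
\[
\ll\sum_{m,n\ge1}\frac1{\sqrt{mn}}\left(\frac{K^2}{mn}\right)^{1+2\epsilon}\frac{\tau(r^2)(mnr)^{1/2+\epsilon}}{K^3},
\]
and so
\begin{equation}\label{A eq1}
\Ac(r,K)=\Dc+\Oc+O(r^{1/2}K^{-1+\epsilon}),
\end{equation}
where $\Dc$ and $\Oc$ are the diagonal and off-diagonal contributions. In the notation \eqref{DR def}, the condition $d\mid m^2$ means $D\mid m$, and replacing $m$ by $Dm$ turns $mr/d$ into $Rm$. Hence
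\begin{equation}\label{D def}
\Dc=\sum_{d|r^2}\frac4{\sqrt{DR}}\int h\left(\frac kK\right)\sum_{m\ge1}\frac1mV\left(\frac{Dm}\kappa\right)V\left(\frac{Rm}\kappa\right)dk,
\end{equation}
\begin{equation}\label{O def}
\Oc=\Re\sum_{d|r^2}\frac{4(1+i)}{\sqrt{DR}}\sum_{c,m,n\ge1}\frac{T(Rm,n;c)}{mn\sqrt c}\,W\left(Dm,n,\frac{Rmn}c\right),
\end{equation}
where
\[
W(x,y,Z):=\int h\left(\frac kK\right)V\left(\frac x\kappa\right)V\left(\frac y\kappa\right)\exp\left(\frac{i\kappa^2}{2\pi Z}\right)dk.
\]
If instead we keep the original variable $m$ and take $cd$ as the new modulus, we get the symmetric expression
\begin{equation}\label{O sym}
\Oc=\Re\,\frac{4(1+i)}{\sqrt r}\sum_{c,m,n\ge1}\frac{T_r(m,n;c)}{mn\sqrt c}\,W\left(m,n,\frac{rmn}c\right).
\end{equation}
Integration by parts in $k$ shows that every Euler derivative of $W$ is
\begin{equation}\label{W est}
\ll K\left(\frac Kx\right)^{\alpha_1}\left(\frac Ky\right)^{\alpha_2}\left(\frac Z{K^2}\right)^{\alpha_3}\qquad\text{for all }\alpha_1,\alpha_2,\alpha_3>0.
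\end{equation}
In particular $W(Dx,y,Rxy/c)/(xy)$, extended by zero outside the positive quadrant, is a Schwartz function of $(x,y)$ whose seminorms decay rapidly in $c$. Poisson summation in $m$ and $n$ therefore transforms \eqref{O def} into the absolutely convergent series $\Oc=\sum_{u,v\in\mathbb Z}\Oc(u,v)$, where
\begin{multline}\label{Ouv def}
\Oc(u,v):=\Re\sum_{d|r^2}\frac{4(1+i)}{\sqrt{DR}}\sum_{c\ge1}\frac{\widehat T_R(u,v;c)}{\sqrt c}\\
\times\int_0^\infty\!\!\int_0^\infty W\left(Dx,y,\frac{Rxy}c\right)e\left(-\frac{ux+vy}c\right)\frac{dx\,dy}{xy}.
\end{multline}
Accordingly, $\Dc+\Oc=\Sigma_0(r,K)+\Sigma_1(r,K)$ with
\begin{equation}\label{Sigma def}
\Sigma_0(r,K):=\Dc+\sum_{uv=0}\Oc(u,v),\qquad\Sigma_1(r,K):=\sum_{uv\ne0}\Oc(u,v).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of $\Sigma_0(r,K)$}\label{sec:Sigma0}

\begin{lem}\label{lem:u=0}
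We have $\sum_{v}\Oc(0,v)=\sum_u\Oc(u,0)$.
\end{lem}
\begin{proof}
The left-hand side is obtained from \eqref{O def} by replacing $T(Rm,n;c)$ by its mean value over $m$, and the sum over $m$ by an integral. The same operation applied to \eqref{O sym} gives the same result: in the term indexed by $d$, the condition $D\mid m$ divides the mean value by $D$, and the substitution $m\mapsto Dm$ multiplies the measure by $D$. Likewise, the right-hand side is obtained by applying this operation to the variable $n$ in \eqref{O sym}. By Lemma \ref{lem:sym}, both the periodic factor and the smooth factor in \eqref{O sym} are symmetric in $m$ and $n$.
\end{proof}

\begin{lem}\label{lem:Sigma0}
We have $\Sigma_0(r,K)=\MT(r,K)+O\bigl(K^\epsilon\min(r/K,r^2/K^2)\bigr)$.
\end{lem}
\begin{proof}
Let
\[
I(\sigma_1,\sigma_2):=\int h\left(\frac kK\right)\frac1{(2\pi i)^2}\int_{(\sigma_1)}\int_{(\sigma_2)}F_r(z_1,z_2)\kappa^{z_1+z_2}dz_2\,dz_1\,dk.
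\]
This depends only on the signs of $\sigma_1$, $\sigma_2$ and $\sigma_1+\sigma_2$. It is symmetric in $\sigma_1,\sigma_2$, since $d\mapsto r^2/d$ interchanges $D$ and $R$. By \eqref{D def} and \eqref{V def}, $\Dc=I(1,3/4)$.

Consider the terms with $v=0$. By \eqref{T def}, the mean value of $T(l,n;c)$ over $n$ is $\ups_c(0,0)$ for every $l$. Hence $\sum_u\Oc(u,0)$ is given by \eqref{D def} with $V(Rm/\kappa)$ replaced by $V^*(Rm/\kappa)$, where
\[
V^*(X):=\sqrt2\sum_{c\ge1}\frac{\ups_c(0,0)}{\sqrt c}\int_0^\infty V(y)\cos\left(\frac c{2\pi Xy}+\frac\pi4\right)\frac{dy}y.
\]
The integral is improper at $0$. The changes in the order of integration, here and below, are justified by truncating it at a small $y_0$ and integrating by parts once on $(0,y_0)$.

As $\rho_c(0)$ is the largest integer whose square divides $c$, formula \eqref{ups eq2} gives $\sum_c\ups_c(0,0)c^{-s}=\zeta(2s-1)/\zeta(2s)$, with absolute convergence for $\Re s>1$. Also,
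\[
\int_0^\infty y^{-z}\cos\left(\frac Yy+\frac\pi4\right)\frac{dy}y=\Gamma(z)\cos\left(\frac{\pi z}2+\frac\pi4\right)Y^{-z}\qquad(0<\Re z<1).
\]
Therefore
\begin{align*}
V^*(X)&=\frac1{2\pi i}\int_{(3/4)}\sqrt2\,\Gamma(z)\cos\left(\frac{\pi z}2+\frac\pi4\right)\frac{\zeta(2z)}{\zeta(1+2z)}G(z)(2\pi X)^zdz\\
&=-\frac1{2\pi i}\int_{(3/4)}G(-z)X^{z}dz=-\frac1{2\pi i}\int_{(-3/4)}G(z)X^{-z}dz.
\end{align*}
In the second step we used the functional equation of $\zeta$ and the duplication and reflection formulas, in the form
\begin{gather*}
\Gamma(z)\zeta(2z)=\pi^{2z-1/2}\Gamma(\tfrac12-z)\zeta(1-2z),\\
\Gamma(\tfrac12-z)\Gamma(\tfrac34+\tfrac z2)\cos(\tfrac{\pi z}2+\tfrac\pi4)=2^{-1/2-z}\sqrt\pi\,\Gamma(\tfrac34-\tfrac z2).
\end{gather*}
Consequently, $\sum_u\Oc(u,0)=-I(1,-3/4)$.

The single term $\Oc(0,0)$ is given by the same expression with the sum over $m$ replaced by an integral. For $\Re z_2=-3/4$, Mellin inversion gives
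\[
\int_0^\infty V\left(\frac{Dx}\kappa\right)\frac{dx}{x^{1+z_2}}=\res_{z_1=-z_2}G(z_1)\left(\frac\kappa D\right)^{z_1}\zeta(1+z_1+z_2).
\]
So removing $\Oc(0,0)$ amounts to moving the contour in $z_1$ to the left of the pole $z_1=-z_2$. By Lemma \ref{lem:u=0} and the symmetry of $I$,
\[
\sum_{v\ne0}\Oc(0,v)=\sum_{u\ne0}\Oc(u,0)=-I(\tfrac12,-\tfrac34)=-I(-1,\tfrac34).
\]
We conclude by the residue theorem, applied first in $z_2$ and then in $z_1$, that
\[
\Sigma_0(r,K)=I(1,\tfrac34)-I(1,-\tfrac34)-I(-1,\tfrac34)=\MT(r,K)-I(-1,-\tfrac34).
\]
Since $DR\le r^2$, we have $I(-1,-3/4)=I(-\sigma,-\sigma)\ll K^\epsilon(r/K)^{2\sigma-1}$ for every $\sigma\ge1/2$. It remains to take $\sigma=1$ and $\sigma=3/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of $\Sigma_1(r,K)$}\label{sec:Sigma1}

Fix $d\mid r^2$. For $u,v,t>0$, real $w$ and any choice of the four signs, let
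\begin{align*}
\Phi(u,v,t)&:=e\left(\pm\frac1{4t}\right)\int_0^\infty\!\!\int_0^\infty W\left(\frac{Dvtx}R,\frac{uty}R,txy\right)e(\pm x\pm y)\frac{dx\,dy}{xy},\\
\Psi(u,v,w)&:=\int_0^\infty\Phi(u,v,t)\,e\left(\pm\frac{tw}{4R^2}\right)\frac{dt}t.
\end{align*}

\begin{lem}\label{lem:Psi}
Extended by zero to $t\le0$, $\Phi(u,v,t)/t$ is a Schwartz function of $t$. For all $\alpha,\beta>0$, the Euler derivatives of $\Psi$ with respect to $u$ and $v$ are
\[
\ll K\left(\frac R{Ku}\right)^\alpha\left(\frac R{Kv}\right)^\beta\left(1+\frac{K^2|w|}{R^2}\right)^{-A}.
\]
\end{lem}
\begin{proof}
Suppose that the Euler derivatives of a function $\varphi$ decay rapidly at infinity and are $O(x^\sigma)$, where $\sigma>0$. Then
\begin{equation}\label{Fourier est}
\int_0^\infty\varphi(x)e(\xi x)\frac{dx}x\ll|\xi|^{-\sigma},
\end{equation}
with a constant that does not depend on the rate of decay. To see this, split the integral smoothly at $x=1/|\xi|$, estimate the first part trivially, and integrate the second by parts more than $\sigma$ times.

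Let $Q=K(R/(Ku))^\alpha(R/(Kv))^\beta$ and $\sigma>-\min(\alpha,\beta)$. By \eqref{W est} with exponents $\beta$, $\alpha$, $\alpha+\beta+\sigma$, the Euler derivatives in $u,v,t,x,y$ of the factor $W$ in $\Phi$ are
\[
\ll Q\,(t/K^2)^\sigma x^{\alpha+\sigma}y^{\beta+\sigma}.
\]
We apply \eqref{Fourier est} in $x$ and in $y$. The Euler derivative of order $j$ of $e(\pm1/(4t))$ is $O(1+t^{-j})$, and the factor $t^{-j}$ is absorbed by using $\sigma+j$ in place of $\sigma$. Hence the Euler derivatives of $\Phi$ are $O(Q(t/K^2)^\sigma)$. As $\alpha$ and $\beta$ are arbitrary, this proves the first claim. The choices $\sigma=\pm\min(\alpha,\beta)/2$ give the bound $O(Q)$ for the Euler derivatives of $\Psi$. For $w\ne0$, the choice $\sigma=A$ and \eqref{Fourier est} give $O(Q(K^2|w|/R^2)^{-A})$.
\end{proof}

\begin{lem}\label{lem:Sigma1}
We have $\Sigma_1(r,K)\ll K^\epsilon\min(r/K,r^2/K^2)$.
\end{lem}
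\begin{proof}
Fix $d$ and the signs of the two frequencies in \eqref{Ouv def}, and let $u,v\ge1$ now denote their absolute values. Insert \eqref{recip} or its conjugate. Rescale $x$ by $c/u$ and $y$ by $c/v$, and write $c=uvt/R$. Then
\[
\frac{uv}{4Rc}=\frac1{4t},\qquad\frac{cw}{4qg}=\frac{t\delta^2w}{4R^2},
\]
and by the Poisson formula the sum over $c$ is
\[
\sum_{c\ge1}\frac1c\,\Phi\left(u,v,\frac{Rc}{uv}\right)e\left(\pm\frac{cw}{4qg}\right)=\sum_{w'\equiv w\Mod{4qg}}\Psi(u,v,\delta^2w').
\]
For a given $\delta$, write $R/\delta=g_0/v_0$ in lowest terms. The solutions of $\delta g=Rv$ are $g=g_0n$, $v=v_0n$ with $n\ge1$. It is therefore enough to estimate
\[
E:=\sum_{\delta\ge1}\frac1{\sqrt{Rg_0}}\sum_{w\in\mathbb Z}\Biggl|\sum_{q,n\ge1}\frac{\ups_q(w,0)}{\sqrt q}\,\frac{\ups_{g_0n}(w,v_0n)}{\sqrt n}\,\Psi(\delta q,v_0n,\delta^2w)\Biggr|.
\]

Put $U=RK^{\epsilon-1}$. By Lemma \ref{lem:Psi} and $|\ups_g|\le g$, the terms outside the range
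\[
q\le U/\delta,\qquad n\le U/v_0,\qquad|w|\le U^2/\delta^2
\]
contribute $O(K^{-A})$. If $U<1$, there is nothing more to prove. Otherwise we remove $\Psi$ by partial summation in $q$ and $n$. Lemma \ref{lem:Psi} bounds its Euler derivatives by $K^{1+\epsilon}$ uniformly in $w$, so the sum over $w$ is
\[
\ll K^{1+\epsilon}\max_{\substack{X\le U/\delta\\ Y\le U/v_0}}\ \sum_{|w|\le U^2/\delta^2}\Bigl|\sum_{q\le X}\frac{\ups_q(w,0)}{\sqrt q}\Bigr|\,\Bigl|\sum_{n\le Y}\frac{\ups_{g_0n}(w,v_0n)}{\sqrt n}\Bigr|.
\]
Apply Cauchy's inequality, and then Lemma \ref{lem:sieve} with $N=U/\delta$ and with $N=U/v_0\ge U/\delta$. This gives the bound $K^{1+\epsilon}U^2/(\delta v_0)$. Since $\delta=Rv_0/g_0$,
\[
E\ll\frac{K^{1+\epsilon}U^2}{R^{3/2}}\sum_{g_0|R}\sqrt{g_0}\sum_{v_0\ge1}\frac1{v_0^2}\ll\frac{K^{1+\epsilon}U^2}R\ll K^\epsilon\frac rK.
\]
As $U\ge1$, this is also $O(K^\epsilon r^2/K^2)$. Summing over $d$ and the signs completes the proof.
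\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:2mom}}\label{sec:proof2}

Write $2G(z)=z^{-2}+Cz^{-1}+\dots$. The term of $\eta_r$ indexed by $d$ contributes
\[
\frac1{\sqrt{DR}}\res_{z=0}\,2G(z)\left(\frac\kappa D\right)^z\left(\Bigl(\log\frac\kappa R+C\Bigr)\zeta(1+z)+\zeta'(1+z)\right)
\]
to the iterated residue in \eqref{MT def}. Here $DR=rd_1$, and the residue is the expression in large brackets in \eqref{MT explicit} with $\kappa$ in place of $xK$. Replacing $\kappa$ by $k=xK$ changes $\MT(r,K)$ by $O(K^\epsilon r^{-1/2})$. This proves \eqref{MT explicit}.

The quantity $r^{1/2}/K$ is at most $K^{-1/2}$ for $r\le K$, and at most $r/K$ for $r\ge K$. Hence \eqref{A eq1} and Lemmas \ref{lem:Sigma0} and \ref{lem:Sigma1} prove \eqref{2mom AF} with $\Ac(r,K)$ in place of $M_2(r,K)$. In particular $\Ac(1,K)\ll K^{1+\epsilon}$, and \eqref{2mom AF} now follows from \eqref{M2 to A}. \qed

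%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:nonvanishing}}\label{sec:proof1}

At this point \cite{BF} appeals to the mollifier computation of \cite[Section 4]{Khan}. Since Khan's theorem is stated for $a<1/2$, we give the details. The calculation is of the kind familiar for symplectic families \cite{CS,Sound}, and we shorten it with the Fourier representation of a smooth cutoff that is used in sieve theory (see \cite{Poly}).

Let $0<a<2/3$ and $\Lc=\log K$, and let $P\in C_0^\infty(\mathbb R)$ be a real function vanishing on $[a,\infty)$. Put
\[
X_f:=\sum_{l\ge1}\frac{\mu^*(l)\lambda_f(l^2)}{\sqrt l}P\left(\frac{\log l}\Lc\right),\qquad\mu^*(l):=\mu(l)\prod_{p|l}\left(1+p^{-1/2}+p^{-1}\right)^{-1},
\]
\[
S_j:=\sum_kh\left(\frac kK\right)\sum^h_{f\in H_{2k}}\bigl(X_fL(\sym^2f,1/2)\bigr)^j.
\]
By Cauchy's inequality, the left-hand side of \eqref{nonvan} is at least $S_1^2/S_2$.

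\begin{lem}\label{lem:moll}
Let $J:=P(0)-P'(0)=\int_0^a(1+x)P''(x)dx$. As $K\to\infty$,
\[
\frac{S_1}\Hc\to\zeta(3/2)J,\qquad\frac{S_2}\Hc\to\zeta(3/2)^2\left(J^2+\frac13\int_0^aP''(x)^2dx\right).
\]
\end{lem}
\begin{proof}
We use Lemma \ref{lem:1mom} for $S_1$, and \eqref{Hecke} and \eqref{2mom AF} for $S_2$. The error terms contribute
\[
\ll K^a+K^\epsilon\sum_{l_1,l_2\le K^a}\frac1{\sqrt{l_1l_2}}\left(1+\frac{l_1l_2}K\right)\ll K^{a+\epsilon}+K^{3a-1+\epsilon}=o(K).
\]
The main terms lead to the Dirichlet series
\begin{gather*}
\sum_{l\ge1}\frac{\mu^*(l)}{l^{1+s+z}}=\frac{E_1(s,z)}{\zeta(1+s+z)},\\
\sum_{l_1,l_2\ge1}\frac{\mu^*(l_1)\mu^*(l_2)}{l_1^{1/2+s_1}l_2^{1/2+s_2}}\sum_{d|(l_1,l_2)^2}\eta_{l_1l_2/d}(z_1,z_2)=\frac{\zeta(1+s_1+s_2)E_2(s_1,s_2,z_1,z_2)}{\prod_{i,j\le2}\zeta(1+s_i+z_j)}.
\end{gather*}
The Euler factor of the second series is
\[
1+\mu^*(p)\eta_p\cdot\bigl(p^{-1/2-s_1}+p^{-1/2-s_2}\bigr)+\mu^*(p)^2(1+\eta_p+\eta_{p^2})p^{-1-s_1-s_2},
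\]
where $\eta_p=p^{-1/2-z_1}+p^{-1/2-z_2}+p^{-1-z_1-z_2}$. So $E_1$ and $E_2$ are Euler products with factors $1+O(p^{-5/4})$ when all variables have real part in $[-1/100,1/100]$. At the origin, with $y=p^{-1/2}$, we have $\eta_p=2y+y^2$ and $\eta_{p^2}=3y^2+2y^3$, and the Euler factors of the two series are
\[
\frac{1+y}{1+y+y^2}=\frac{1-y^2}{1-y^3}\qquad\text{and}\qquad\frac{1+2y-2y^3-y^4}{(1+y+y^2)^2}=\frac{(1-y^2)^3}{(1-y^3)^2}.
\]
Hence $E_1=\zeta(3/2)$ and $E_2=\zeta(3/2)^2$ at the origin.

Write $P(x)=\int_{\mathbb R}\phi(\xi)e^{-sx}d\xi$, where $s=1+i\xi$ and $\phi$ is a Schwartz function. Then $P(\log l/\Lc)=\int\phi(\xi)l^{-s/\Lc}d\xi$. In the residues, replace $z,z_1,z_2$ by $z/\Lc$, $z_1/\Lc$, $z_2/\Lc$, and integrate over the circles $|z|=|z_1|=1/2$, $|z_2|=1/4$. The sums over $l$, $l_1$, $l_2$ converge absolutely and are the series above, with all variables divided by $\Lc$. We have
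\[
\frac\Lc{\zeta(1+(s+z)/\Lc)}\ll(1+|\xi|)^2,\qquad\zeta\left(1+\frac{s_1+s_2}\Lc\right)\ll\Lc;
\]
the first bound follows from the Laurent expansion when $|\xi|/\Lc$ is small, and from $|1/\zeta|\le\zeta(1+1/(2\Lc))$ otherwise. By dominated convergence we may therefore replace each factor $\zeta$ and $G$ by its leading polar term, $E_j$ by its value at the origin, and $\kappa^{z/\Lc}$ by $e^z$. This gives
\[
\frac{S_1}{\zeta(3/2)\Hc}\to\res_{z=0}\frac{e^z}{z^2}\int\phi(\xi)(s+z)d\xi=P(0)-P'(0).
\]
For $S_2$ we also use $(s_1+s_2)^{-1}=\int_0^\infty e^{-(s_1+s_2)x}dx$. With $\sigma=z_1+z_2$ and $\omega=z_1z_2$, we get
\[
\frac{S_2}{\zeta(3/2)^2\Hc}\to\res_{z_1=0}\,\res_{z_2=0}\frac{e^\sigma}{\sigma\omega^2}\int_0^\infty\bigl(P''-\sigma P'+\omega P\bigr)^2dx.
\]
Expand in powers of $\sigma$ and $\omega$. By homogeneity only the monomials $\sigma^2\omega^{-2}$ and $\omega^{-1}$ contribute, with residues $2$ and $1$. The limit is thus
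\[
\int_0^\infty\left(\tfrac13(P'')^2-2P'P''+2(P')^2+2PP''-2PP'\right)dx.
\]
The last four terms form the derivative of $-(P-P')^2$, and the lemma follows.
\end{proof}

Any real function in $C_0^\infty(0,a)$ is the restriction to $[0,\infty)$ of $P''$ for an admissible $P$. So we may let $P''$ tend to $1+x$ in $L^2(0,a)$. Then both $J$ and $\int_0^a(P'')^2dx$ tend to $J_0=((1+a)^3-1)/3$. By Lemma \ref{lem:moll} and \eqref{mass}, the lower limit as $K\to\infty$ of the proportion of non-zero central values is at least
\[
\frac{J_0^2}{J_0^2+J_0/3}=1-\frac1{(1+a)^3}.
\]
This holds for every $a<2/3$ and the right-hand side is strictly increasing in $a$, so \eqref{nonvan} holds for all large $K$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
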